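\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.1in]{geometry}

\newcommand{\nc}{\newcommand}
\nc{\kk}{{\mathsf{k}}}
\nc{\ix}{{\mathsf{i}}}
\nc{\jx}{{\mathsf{j}}}
\nc{\PP}{{\mathbb{P}}}
\nc{\ZZ}{{\mathbb{Z}}}
\nc{\D}{{\mathcal{D}}}
\nc{\CA}{{\mathcal{A}}}
\nc{\CB}{{\mathcal{B}}}
\nc{\CC}{{\mathcal{C}}}
\nc{\CE}{{\mathcal{E}}}
\nc{\CF}{{\mathcal{F}}}
\nc{\CH}{{\mathcal{H}}}
\nc{\CK}{{\mathcal{K}}}
\nc{\CN}{{\mathcal{N}}}
\nc{\CO}{{\mathcal{O}}}
\nc{\CP}{{\mathcal{P}}}
\nc{\CS}{{\mathcal{S}}}
\nc{\CT}{{\mathcal{T}}}
\nc{\fa}{{\mathfrak{a}}}
\nc{\fb}{{\mathfrak{b}}}
\nc{\lan}{\big\langle}
\nc{\ran}{\big\rangle}
\nc{\RHom}{\mathop{\mathsf{RHom}}\nolimits}
\nc{\RCHom}{\mathop{\mathsf{R}\mathcal{H}\mathit{om}}\nolimits}
\nc{\RG}{\mathop{\mathsf{R}\Gamma}\nolimits}
\nc{\Ext}{\mathop{\mathsf{Ext}}\nolimits}
\nc{\Ker}{\mathop{\mathsf{Ker}}\nolimits}
\nc{\Mod}{\mathop{\mathsf{Mod}}\nolimits}
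\renewcommand{\Im}{\mathop{\mathsf{Im}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Homological Projective Duality by one mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuznetsov's main theorem of Homological Projective
Duality, for arbitrary Lefschetz decompositions and possibly singular linear
sections. We construct a subcategory of the derived category of the universal
divisor of a linear system, and a semiorthogonal decomposition of this
subcategory in the shape of a staircase. One mutation of the staircase gives
the dual Lefschetz decomposition, the decompositions of the linear sections
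of the dual variety, and the equivalence of the nontrivial components.
\end{abstract}

\maketitle

\section{Introduction}

Many semiorthogonal decompositions and derived equivalences in algebraic
geometry are found by cutting a larger variety with a linear subspace.
The theory which explains them is Homological Projective Duality, introduced
by Kuznetsov in~\cite{K2}. Its main theorem makes several claims at once:
certain functors are fully faithful, their images are semiorthogonal,
and two orthogonal complements are equivalent. Establishing these claims
takes a good deal of work in the known proofs, so one may ask:
\begin{equation}\tag{$\dagger$}
\parbox{0.75\textwidth}{\em
Is there one semiorthogonal decomposition, itself easy to prove,
from which all these claims can be read off?}
\end{equation}
In this paper we construct such a decomposition.

Let us recall the statement. Let $V$ be a vector space of dimension $N$,
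let $X$ be a smooth projective variety with a morphism $X\to\PP(V)$, and fix
a {\sf Lefschetz decomposition}, that is, a semiorthogonal decomposition
\begin{equation}\label{dbx}
\D^b(X)=\lan\CA_0,\CA_1(1),\dots,\CA_{\ix-1}(\ix-1)\ran,
\qquad
\CA_0\supset\CA_1\supset\dots\supset\CA_{\ix-1}.
\end{equation}
Let $\CH\subset X\times\PP(V^*)$ be the universal hyperplane section.
A variety $Y\to\PP(V^*)$ is {\sf Homologically Projectively Dual} to $X$
if a kernel on $Y\times_{\PP(V^*)}\CH$ identifies $\D^b(Y)$ with the right
orthogonal in $\D^b(\CH)$ to the categories $\CA_k(k)\boxtimes\D^b(\PP(V^*))$,
$k\ge1$. For a subspace $L\subset V^*$ with annihilator $L^\perp\subset V$ put
$$
X_L=X\times_{\PP(V)}\PP(L^\perp),\qquad
Y_L=Y\times_{\PP(V^*)}\PP(L),\qquad
\CH_L=\CH\times_{\PP(V^*)}\PP(L).
$$

\begin{theorem}[{\cite[Theorems 1.1 and 6.3]{K2}}]\label{int_th}
A Homologically Projectively Dual variety $Y$ is smooth and has
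a semiorthogonal decomposition
$$
\D^b(Y)=\lan\CB_{\jx-1}(1-\jx),\dots,\CB_1(-1),\CB_0\ran,
\qquad
\CB_{\jx-1}\subset\dots\subset\CB_1\subset\CB_0,
$$
whose primitive categories are those of~\eqref{dbx}. Whenever $\dim L=r$ and
both $X_L$ and $Y_L$ have the expected dimension, one category $\CC_L$ fits into
two semiorthogonal decompositions
\begin{align*}
\D^b(X_L)&=\lan\CC_L,\CA_r(1),\dots,\CA_{\ix-1}(\ix-r)\ran,\\
\D^b(Y_L)&=\lan\CB_{\jx-1}(N-r-\jx),\dots,\CB_{N-r}(-1),\CC_L\ran.
\end{align*}
\end{theorem}

The idea of our proof is the following. By Beilinson's theorem the pushforward
of any $G\in\D^b(\CH_L)$ to $X\times\PP(L)$ is built from objects
$G_k\boxtimes\CO(k)$, $0\le k\le r-1$. Let $\CT_L$ be the category of all $G$
such that
$$
G_k\in\lan\CA_0,\CA_1(1),\dots,\CA_k(k)\ran\qquad\text{for each $k$},
$$
and put $\CP_k=\CA_0\cap\lan\CA_0(1),\dots,\CA_{k-1}(k)\ran$.
A Koszul complex shows that there is a semiorthogonal decomposition
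\begin{equation}\label{picture}
\CT_L=\left\langle\
\begin{array}{l|llll}
\CP_1     & \CA_1(1)\\
\CP_2     & \CA_1(1) & \CA_2(2)\\
\ \vdots  & \quad\vdots & \quad\vdots & \ddots\\
\CP_{r-1} & \CA_1(1) & \CA_2(2) & \cdots & \CA_{r-1}(r-1)\\
\CC_L     &
\end{array}
\ \right\rangle,
\end{equation}
to be read row by row. For $k<r$ the $k$-th row is pulled back from $X$ and
twisted by $\CO_{\PP(L)}(k)$, and the last row comes from $X_L$.
It is immediate from the definition of $\CT_L$ that it contains $\D^b(Y_L)$ as
the right orthogonal to the staircase on the right of the vertical line.
Since the staircase consists of {\em components}\/ of~\eqref{picture},
mutating the first column through it gives
$\D^b(Y_L)=\lan\CP_1,\dots,\CP_{r-1},\CC_L\ran$.
This is the required decomposition of $\D^b(Y_L)$, and for $L=V^*$ it is
the required decomposition of $\D^b(Y)$.

\medskip

Let us compare this with earlier work. The proof in~\cite{K2} uses the
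families of linear sections over all Grassmannians $\mathsf{Gr}(r,V^*)$,
a theory of splitting functors, and ascending and descending inductions on~$r$.
Perry~\cite{P} extended that proof to noncommutative schemes.
Rennemo~\cite{R}, building on~\cite{BDFIK}, gave a proof through matrix
factorizations, Kn\"orrer periodicity and the window theorem for variation of GIT.
The closest argument to ours is the ``chess game'' of Thomas~\cite{T}, written for
rectangular decompositions and smooth $X_L$, and extended to the general case
by Jiang, Leung and Xie~\cite{JLX}. It compares two decompositions of the whole
category $\D^b(\CH_L)$: Orlov's decomposition~\cite[Proposition 2.10]{O2}, which
contains $\D^b(X_L)$, and the one which contains $\D^b(Y_L)$. These two are not
compatible. So full faithfulness is proved by following objects through
a long chain of mutations, and generation by a separate zig-zag induction.

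We take from~\cite{T} the idea of working on $\CH_L$ with one $L$ at a time,
and from~\cite{O2} the functor embedding $\D^b(X_L)$ into $\D^b(\CH_L)$.
Staircases occur in \cite[Lemma 5.6]{K2} and in \cite{T,JLX} as bounds for the
cones of mutations, and our conditions on the $G_k$ are similar in spirit
to the windows of~\cite{R}. What appears to be new is the category $\CT_L$ and
its two properties, propositions~\ref{stair} and~\ref{orth}. Their short proofs
replace both halves of the chess game, as well as the proof of generation in
Orlov's decomposition. No result of the papers just discussed is assumed below.
Note that \cite{JLX,P,R} also generalize theorem~\ref{int_th} in various
directions; we do not treat these generalizations.

\medskip

The paper is arranged as follows.
Section~2 lists the standard facts that we use and proves two formal lemmas.
Section~3 deals with Lefschetz decompositions and with $\D^b(X_L)$.
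Section~4, the core of the paper, constructs the decomposition~\eqref{picture}.
In section~5 we state theorem~\ref{int_th} in full detail and prove it.
Section~6 contains two examples.

\section{Preliminaries}

\subsection{Notation}

As in~\cite{K2}, we work over an algebraically closed field $\kk$ of
characteristic zero. All schemes are projective over $\kk$, and the empty
subscheme is considered to have every codimension. We write $\D^b(M)$ for the
bounded derived category of coherent sheaves on $M$, and all functors are derived.
Subcategories are strictly full, and $\lan\dots\ran$ is the triangulated
subcategory generated by the listed objects or subcategories.

We say that $E$ is {\sf glued from} $E_1,\dots,E_n$ if $E$ has a finite
filtration whose factors, up to order and shifts, are $E_1,\dots,E_n$.
In this case a triangulated subcategory which contains all but one of
$E,E_1,\dots,E_n$ contains the remaining one too. We use this constantly.

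\subsection{Semiorthogonal decompositions}

A sequence of triangulated subcategories $\CT_1,\dots,\CT_n$ of $\CT$ is
{\sf semiorthogonal} if $\RHom(\CT_l,\CT_k)=0$ for $l>k$. It is a
{\sf semiorthogonal decomposition} if moreover it generates $\CT$. In that case
each object has a unique and functorial filtration with factors in the $\CT_k$.

A triangulated subcategory $\CS\subset\CT$ is {\sf right admissible} if its
inclusion has a right adjoint, and {\sf admissible} if it has both adjoints.
If $\CS$ is right admissible then $\CT=\lan\CS^\perp,\CS\ran$, where
$\CS^\perp=\{T\ |\ \RHom(\CS,T)=0\}$. The projection $\CT\to\CS^\perp$ is left
adjoint to the inclusion and is called the {\sf left mutation} through $\CS$.
A semiorthogonal sequence of right admissible subcategories generates a right
admissible subcategory, so it generates $\CT$ as soon as its right orthogonal
is zero. For all this see~\cite{B,BK}. If $M$ is smooth, then the components of any
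semiorthogonal decomposition of $\D^b(M)$ are admissible~\cite{BK,BV}.

The next lemma is the usual mutation of a decomposition~\cite{B},
with several components moved at once.

\begin{lemma}\label{mut}
Let $\CT=\lan\CT_1,\dots,\CT_n\ran$ be a semiorthogonal decomposition, and let
$I\subset\{1,\dots,n\}$ be such that $\CT_s$ is right admissible for $s\in I$.
Put $\CS=\lan\CT_s\ran_{s\in I}$. Then the left mutation $\lambda$ through $\CS$
is fully faithful on each $\CT_k$ with $k\notin I$, and
$\CS^\perp=\lan\lambda(\CT_k)\ran_{k\notin I}$ is a semiorthogonal decomposition.
\end{lemma}
\begin{proof}
Let $B\in\CT_k$, $k\notin I$, and put $\CS'=\lan\CT_s\ran_{s\in I,\,s<k}$.
Take the triangle $S\to B\to B'$ with $S\in\CS'$ and $B'\in(\CS')^\perp$.
Since $B'\in\lan\CT_1,\dots,\CT_k\ran$, it is also right orthogonal to all
$\CT_s$ with $s>k$. Hence $B'=\lambda(B)$. For $A\in\CT_l$ with $l\ge k$ we have
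$\RHom(A,S)=0$, so
$$
\RHom(\lambda(A),\lambda(B))\cong\RHom(A,B')\cong\RHom(A,B).
$$
This gives full faithfulness and semiorthogonality. Generation holds because
$\lambda:\CT\to\CS^\perp$ is exact, essentially surjective and zero on $\CS$.
\end{proof}

\subsection{Koszul complexes and projective spaces}\label{ss_kos}

Let $M$ be a Cohen--Macaulay scheme and let $j:Z\to M$ be the zero scheme of a
section of a vector bundle $W$ of rank $c$. Assume that $Z$ has pure codimension
$c$. Then the Koszul complex $\Lambda^\bullet W^*$ is a resolution of $j_*\CO_Z$.
By duality \cite[III.6--7]{H} the functor $j_*:\D^b(Z)\to\D^b(M)$ has the right adjoint
\begin{equation}\label{shriek}
j^!G\cong j^*(G\otimes\det W)[-c].
\end{equation}
We have $j_*j^*G\cong G\otimes j_*\CO_Z$ and $j_*j^!G\cong\RCHom(j_*\CO_Z,G)$,
the adjunction morphisms being induced by $\CO_M\to j_*\CO_Z$. Therefore
\begin{align}
&\text{the cone of $G\to j_*j^*G$ is glued from $G\otimes\Lambda^tW^*$, $1\le t\le c$;}
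\label{unit}\\
&\text{the cone of $j_*j^!G\to G$ is glued from $G\otimes\Lambda^tW$, $1\le t\le c$.}
\label{counit}
\end{align}

If $X$ is smooth, then every object of $\D^b(X\times\PP^{r-1})$ is glued from
objects $E_k\boxtimes\CO(k)$, $0\le k\le r-1$, with $E_k\in\D^b(X)$ \cite{Be,O1}.
We also need Bott's formula: for $0\le s,t\le r-1$
\begin{equation}\label{bott}
\RG(\PP^{r-1},\Omega^t(t-s))=
\begin{cases}\kk[-t],&\text{if $s=t$,}\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Base change to a linear subspace}

To pass from $Y$ to $Y_L$ we need a base change statement of the kind proved
in~\cite{K1,K3}. For a closed embedding it is quickest to argue with modules,
in the framework also used in~\cite{P}. So in this subsection, and only here,
derived categories carry their standard $\infty$-categorical enhancements.

Let $u:Z\to M$ be a closed embedding. On quasicoherent derived categories
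the functor $u_*$ is conservative, preserves colimits and satisfies the projection
formula. Hence it identifies $\D_{qc}(Z)$ with the category of $u_*\CO_Z$-modules in
$\D_{qc}(M)$, in such a way that $u_*$ is the forgetful functor and $u^*$ is the free
module functor (see \cite[Proposition 5.29]{MNN} or \cite[\S2.5]{L}).

\begin{lemma}\label{bc}
Let $Y$ and $H$ be smooth varieties with morphisms to a projective space $\PP$.
Let $T\subset\PP$ be a linear subspace of codimension $c$ whose preimages
$u:Y_T\to Y$ and $v:H_T\to H$ have pure codimension $c$.
Let $\Phi:\D^b(Y)\to\D^b(H)$ be a fully faithful functor given by a kernel on
$Y\times_\PP H$. Then there is a fully faithful exact functor
$\Phi_T:\D^b(Y_T)\to\D^b(H_T)$ such that
$$
\Phi_T\circ u^*\cong v^*\circ\Phi,
\qquad
\Im\Phi_T=\{G\in\D^b(H_T)\ |\ v_*G\in\Im\Phi\}.
$$
\end{lemma}
\begin{proof}
The tensor category $\D^b(\PP)$ acts on $\D^b(Y)$ and $\D^b(H)$, and $R=\CO_T$ is an
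algebra in it. The Koszul resolution of $R$ pulls back to the Koszul resolution of
$u_*\CO_{Y_T}$, so the derived pullback of $R$ to $Y$ is the algebra $u_*\CO_{Y_T}$.
A complex on $Y_T$ is bounded and coherent if and only if its pushforward is.
Thus $\D^b(Y_T)=\Mod_R(\D^b(Y))$, and likewise $\D^b(H_T)=\Mod_R(\D^b(H))$.

The functor $\Phi$ is composed of a pullback, a tensor product and a pushforward,
all over $\PP$, so it is $\D^b(\PP)$-linear. The linear equivalence
$\D^b(Y)\cong\Im\Phi$ induces an equivalence $\Mod_R(\D^b(Y))\cong\Mod_R(\Im\Phi)$
commuting with the free module functors. Finally, $\Mod_R(\Im\Phi)$ is the full
subcategory of those modules in $\D^b(H)$ whose underlying object lies in $\Im\Phi$.
\end{proof}

\section{Lefschetz decompositions}

Let $X$ be a nonempty smooth projective variety with a morphism $X\to\PP(V)$ and
a Lefschetz decomposition~\eqref{dbx} with respect to the pullback $\CO_X(1)$ of
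$\CO_{\PP(V)}(1)$. Put $\CA_k=0$ for $k\ge\ix$. The {\sf primitive categories}
$\fa_k$ are defined by the semiorthogonal decompositions
$\CA_k=\lan\fa_k,\CA_{k+1}\ran$. Let $\alpha^*:\D^b(X)\to\CA_0$ be the projection onto
the first component of~\eqref{dbx}. Put $\CF_{-1}=0$ and for $k\ge0$
$$
\CN_k=\lan\CA_1(1),\dots,\CA_k(k)\ran,\qquad
\CF_k=\lan\CA_0,\CN_k\ran,\qquad
\CP_k=\CA_0\cap\CF_{k-1}(1).
$$
These are three increasing chains, with $\CN_0=\CP_0=0$. The subcategories
$\CN_k$ and $\CF_k$ are right admissible in $\D^b(X)$.

The following lemma contains Lemmas 4.2 and 4.3 of~\cite{K2};
see also~\cite[Lemma 3.20]{R}.

\begin{lemma}\label{lef}
For all $k\ge0$ we have $\CF_{k-1}(1)\subset\CF_k$. The functor $\alpha^*$ is
fully faithful on each $\fa_s(s+1)$, and there are semiorthogonal decompositions
$$
\CF_{k-1}(1)=\lan\CP_k,\CN_k\ran,
\qquad
\CP_k=\lan\alpha^*(\fa_0(1)),\dots,\alpha^*(\fa_{k-1}(k))\ran.
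$$
\end{lemma}
\begin{proof}
The category $\CF_{k-1}(1)$ is the right orthogonal to all $\CA_l(l+1)$, $l\ge k$,
while $\CF_k$ is the right orthogonal to the smaller categories $\CA_{l+1}(l+1)$,
$l\ge k$. This gives the inclusion. It follows that the right orthogonal to $\CN_k$
in $\CF_{k-1}(1)$ is $\CP_k$. Now apply lemma~\ref{mut} to
$$
\CF_{k-1}(1)=\lan\fa_0(1),\CA_1(1),\fa_1(2),\CA_2(2),\dots,\fa_{k-1}(k),\CA_k(k)\ran
$$
with $\CS=\CN_k$. The mutation takes values in $\CA_0$ and changes an object by a cone
in $\CN_k$, so it is the restriction of $\alpha^*$.
\end{proof}

Until the end of section~4 we fix a subspace $L\subset V^*$ of dimension $r\ge1$
such that $\iota:X_L\to X$ has pure codimension $r$. The case $L=V^*$, in which
$X_L$ is empty, is allowed. Note that $X_L$ is the zero scheme of the canonical
section $\sigma$ of $L^*\otimes\CO_X(1)$. Define
$$
\CC_L=\{F\in\D^b(X_L)\ |\ \iota_*F\in\CF_{r-1}\}.
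$$
The decomposition of $\D^b(X_L)$ is the easy part of the theorem, and we prove it by
the usual computation (cf.\ \cite[\S6]{K2}).

\begin{lemma}\label{xl}
The functor $\iota^*$ is fully faithful on $\CA_k(k)$ for $k\ge r$, and there is a
semiorthogonal decomposition
$\D^b(X_L)=\lan\CC_L,\iota^*\CA_r(r),\dots,\iota^*\CA_{\ix-1}(\ix-1)\ran$.
\end{lemma}
\begin{proof}
Let $A\in\CA_k(k)$ and $A'\in\CA_l(l)$ with $l\ge k\ge r$. By~\eqref{unit} the cone
of $A\to\iota_*\iota^*A$ is glued from sums of the objects
$A(-t)\in\CA_{k-t}(k-t)$, $1\le t\le r$, so it is right orthogonal to $A'$.
Hence $\RHom(\iota^*A',\iota^*A)\cong\RHom(A',A)$, which gives full faithfulness and
semiorthogonality. The images are right admissible, since both $\iota^*$ and the
inclusions of the $\CA_k(k)$ have right adjoints. By adjunction their common right
orthogonal is $\CC_L$.
\end{proof}

\section{Universal hyperplane section}

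We write $(a,b)$ for the twist by $\CO_X(a)\boxtimes\CO_{\PP(L)}(b)$, and $\Omega^t$
for the pullback of $\Omega^t_{\PP(L)}$. Consider the Euler sequence on $X\times\PP(L)$:
$$
0\to\Omega^1(1,1)\to L^*\otimes\CO(1,0)\to\CO(1,1)\to0.
$$
The image of $\sigma$ in $\CO(1,1)$ is the equation of $\CH_L$. Since $X_L$ contains no
component of $X$, the scheme $\CH_L$ is a Cartier divisor. In particular it is
Cohen--Macaulay, and for the embedding $i:\CH_L\to X\times\PP(L)$ we have
\begin{equation}\label{div}
0\to\CO(-1,-1)\to\CO\to i_*\CO_{\CH_L}\to0.
\end{equation}
On $\CH_L$ the section $\sigma$ lies in the subbundle $W=\Omega^1(1,1)$ of rank $r-1$.
Its zero scheme is $X_L\times\PP(L)$, which has pure codimension $r-1$ in $\CH_L$.
So subsection~\ref{ss_kos} applies to the embedding $j$ in the square
$$
\begin{CD}
X_L\times\PP(L) @>j>> \CH_L\\
@VpVV @VV{\pi}V\\
X_L @>{\iota}>> X
\end{CD}
$$
with $\Lambda^tW=\Omega^t(t,t)$ and $\det W=\CO(r-1,-1)$. Here $p$ and $\pi$ are the
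projections. Consider the functor $\Psi:\D^b(X_L)\to\D^b(\CH_L)$ and its right adjoint:
$$
\Psi(F)=(j_*p^*F)(0,r-1),
\qquad
\Psi^!(G)=p_*j^!(G(0,1-r)).
$$

\subsection{Preparations}

The {\sf Beilinson components} of $G\in\D^b(\CH_L)$ are the objects
$$
G_k=\pi_*(G\otimes\Omega^{r-1-k}(0,-k))\in\D^b(X),
\qquad 0\le k\le r-1.
$$

\begin{lemma}\label{comp}
Let $G\in\D^b(\CH_L)$, $E\in\D^b(X)$ and $F\in\D^b(X_L)$.

\noindent$(i)$
If all $G_k$ vanish then $G=0$. For every $n\in\ZZ$ we have
$\pi_*(G(0,n))\in\lan G_0,\dots,G_{r-1}\ran$.

\noindent$(ii)$
For $0\le k\le r-1$ the object $\pi_*(G(0,-k))$ is glued from $G_k$ and finite sums
of copies of the $G_l$ with $l>k$.

\noindent$(iii)$
For $1\le k\le r-1$ the components of $(\pi^*E)(0,k)$ are, up to shift, $E$ in
position $k$, $E(-1)$ in position $k-1$, and zero elsewhere. The components of
$\Psi(F)$ are $\iota_*F$ in position $r-1$ and zero elsewhere.

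\noindent$(iv)$
The object $\iota_*\Psi^!(G)$ is glued from $G_k(r-1-k)$, $0\le k\le r-1$.
\end{lemma}
\begin{proof}
Present $i_*G$, in any way, as glued from objects $E_k\boxtimes\CO(k)$,
$0\le k\le r-1$. By~\eqref{bott} the object $G_k$ is a shift of $E_k$. Hence $i_*G$ is
glued from the $G_k\boxtimes\CO(k)$, and $\pi_*(G(0,n))$ is glued from the objects
$G_l\otimes\RG(\PP(L),\CO(l+n))$. This proves $(i)$ and $(ii)$. Part $(iii)$ follows
from~\eqref{div} and from $i_*\Psi(F)\cong\iota_*F\boxtimes\CO(r-1)$.
Finally, by~\eqref{counit} the cone of the morphism
\begin{equation}\label{eps}
\iota_*\Psi^!(G)=\pi_*j_*j^!(G(0,1-r))\longrightarrow\pi_*(G(0,1-r))=G_{r-1}
\end{equation}
induced by the counit is glued from
$\pi_*(G\otimes\Omega^t(t,t+1-r))=G_{r-1-t}(t)$, $1\le t\le r-1$. This proves $(iv)$.
\end{proof}

Up to the order of the terms, the next lemma is due to Orlov~\cite[\S2]{O2}.

\begin{lemma}\label{ff}
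The functors $\pi^*(-)(0,1),\dots,\pi^*(-)(0,r-1),\Psi$ are fully faithful, and their
images, in this order, are semiorthogonal.
\end{lemma}
\begin{proof}
Let $1\le k\le l\le r-1$. By~\eqref{div} the object $\pi_*\CO_{\CH_L}(0,k-l)$ is $\CO_X$
for $k=l$ and zero for $k<l$. With the projection formula this proves the claims not
involving $\Psi$. Further, by~\eqref{shriek}
$$
\Psi^!((\pi^*E)(0,k))\cong\iota^*E(r-1)\otimes\RG(\PP(L),\CO(k-r))[1-r]=0,
$$
which is the remaining semiorthogonality. Now let $G=\Psi(F)$. Then $G_k=0$ for
$k<r-1$, so~\eqref{eps} is an isomorphism. It is left inverse to
$\pi_*j_*(\eta)=\iota_*p_*(\eta)$, where $\eta:p^*F\to j^!j_*p^*F$ is the unit.
Since $\iota_*$ is conservative, the unit $p_*(\eta):F\cong p_*p^*F\to\Psi^!\Psi(F)$
is an isomorphism.
\end{proof}

\subsection{The staircase}

Consider the triangulated subcategory
$$
\CT_L=\{G\in\D^b(\CH_L)\ |\ G_k\in\CF_k\text{ for all }0\le k\le r-1\}.
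$$

\begin{proposition}\label{stair}
There is a semiorthogonal decomposition
$$
\CT_L=\lan(\pi^*\CF_0)(1,1),(\pi^*\CF_1)(1,2),\dots,(\pi^*\CF_{r-2})(1,r-1),\Psi(\CC_L)\ran.
$$
\end{proposition}
\begin{proof}
The listed categories lie in $\CT_L$ by lemma~\ref{comp}~$(iii)$ and the inclusions
$\CF_{k-1}(1)\subset\CF_k$, and they are semiorthogonal by lemma~\ref{ff}.
The first $r-1$ of them are right admissible because the $\CF_k$ are and $\pi^*$ has
a right adjoint. If $G\in\CT_L$ then $G_k(r-1-k)\in\CF_{r-1}$ for all $k$, so
$\Psi^!(G)\in\CC_L$ by lemma~\ref{comp}~$(iv)$. Hence $\Psi(\CC_L)$ is right admissible
in $\CT_L$ as well.

It remains to show that an object $G\in\CT_L$ right orthogonal to all these categories
is zero. Since $\Psi^!(G)$ both lies in $\CC_L$ and is right orthogonal to it, we have
$\Psi^!(G)=0$. Suppose that $G\ne0$, and let $k$ be the largest index with $G_k\ne0$.
By lemma~\ref{comp}~$(iv)$ the zero object is glued from $G_l(r-1-l)$, $l\le k$.
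Twisting by $\CO_X(k-r)$ we find
$$
G_k(-1)\in\lan G_{k-1},G_{k-2}(1),\dots,G_0(k-1)\ran\subset\CF_{k-1}.
$$
Thus $k\ge1$ and $(\pi^*G_k)(0,k)\in(\pi^*\CF_{k-1})(1,k)$. By orthogonality
$$
0=\RHom((\pi^*G_k)(0,k),G)\cong\RHom(G_k,\pi_*(G(0,-k))).
$$
But $\pi_*(G(0,-k))$ is a shift of $G_k$ by lemma~\ref{comp}~$(ii)$. So $G_k=0$,
a contradiction.
\end{proof}

Let $\CS_L\subset\D^b(\CH_L)$ be the triangulated subcategory generated by all
$(\pi^*\CA_k)(k,n)$ with $k\ge1$, $n\in\ZZ$. Its right orthogonal is
\begin{equation}\label{defk}
\CK_L=\{G\in\D^b(\CH_L)\ |\ \pi_*(G(0,n))\in\CA_0\text{ for all }n\in\ZZ\}.
\end{equation}
This is the category which will be identified with $\D^b(Y_L)$.

\begin{proposition}\label{orth}
The category $\CK_L$ is contained in $\CT_L$, and it is the right orthogonal in $\CT_L$
to the subcategories $(\pi^*\CN_k)(0,k)$, $1\le k\le r-1$.
\end{proposition}
\begin{proof}
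By lemma~\ref{comp}~$(ii)$, if $G_l\in\CA_0$ for all $l>k$, then a triangulated
subcategory containing $\CA_0$ contains $G_k$ if and only if it contains
$\pi_*(G(0,-k))$. So if $G\in\CK_L$, descending induction on $k$ shows that all $G_k$
lie in $\CA_0$. Hence $G\in\CT_L$, and $G$ is right orthogonal to
$(\pi^*\CN_k)(0,k)\subset\CS_L$.

Conversely, let $G\in\CT_L$ be right orthogonal to all $(\pi^*\CN_k)(0,k)$, and assume
that $G_l\in\CA_0$ for $l>k$. Then $\pi_*(G(0,-k))$ lies in
$\CF_k=\lan\CA_0,\CN_k\ran$, because $G_k$ does. It is right orthogonal to $\CN_k$, so
it lies in $\CA_0$, and therefore so does $G_k$. By descending induction all $G_k$ lie
in $\CA_0$, and $G\in\CK_L$ by lemma~\ref{comp}~$(i)$.
\end{proof}

Let $\lambda_L:\lan\CK_L,\CS_L\ran\to\CK_L$ be the projection onto the first component.
Both components are invariant under the twists by $\CO(0,n)$, so $\lambda_L$ commutes
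with these twists.

\begin{corollary}\label{sodk}
The functor $\lambda_L\pi^*$ is defined and fully faithful on $\CP_{r-1}$, the functor
$\lambda_L\Psi$ is defined and fully faithful on $\CC_L$, and there is a semiorthogonal
decomposition
\begin{equation}\label{dbk}
\CK_L=\lan(\lambda_L\pi^*\CP_1)(0,1),\dots,(\lambda_L\pi^*\CP_{r-1})(0,r-1),
\lambda_L\Psi(\CC_L)\ran.
\end{equation}
\end{corollary}
\begin{proof}
Substituting $\CF_{k-1}(1)=\lan\CP_k,\CN_k\ran$ into proposition~\ref{stair} we get
the decomposition~\eqref{picture}:
$$
\CT_L=\lan(\pi^*\CP_1)(0,1),(\pi^*\CN_1)(0,1),\dots,
(\pi^*\CP_{r-1})(0,r-1),(\pi^*\CN_{r-1})(0,r-1),\Psi(\CC_L)\ran.
$$
Apply lemma~\ref{mut} to the right admissible components $(\pi^*\CN_k)(0,k)$.
Their right orthogonal is $\CK_L$ by proposition~\ref{orth}, and they lie in $\CS_L$.
Hence $\CT_L\subset\lan\CK_L,\CS_L\ran$ and the mutation is the restriction of $\lambda_L$.
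\end{proof}

\section{Homological projective duality}

For $L=V^*$ we omit the subscript and write $\CH$, $\CK$, $\CS$, $\lambda$, $\pi$.
For other subspaces we now denote the projection $\CH_L\to X$ by $\pi_L$.
Let $\CA_k(k)\boxtimes\D^b(\PP(V^*))\subset\D^b(\CH)$ be the subcategory generated by the
restrictions of the objects $A\boxtimes E$ with $A\in\CA_k(k)$, $E\in\D^b(\PP(V^*))$.

\begin{definition}[{\cite[Definition 6.1]{K2}}]
Let $Y$ be a variety with a projective morphism to $\PP(V^*)$. It is
{\sf Homologically Projectively Dual} to $X$ with respect to~\eqref{dbx} if some kernel
$\CE\in\D^b(Y\times_{\PP(V^*)}\CH)$ defines a fully faithful functor
$\Phi:\D^b(Y)\to\D^b(\CH)$ for which
$$
\D^b(\CH)=\lan\Phi(\D^b(Y)),\CA_1(1)\boxtimes\D^b(\PP(V^*)),\dots,
\CA_{\ix-1}(\ix-1)\boxtimes\D^b(\PP(V^*))\ran
$$
is a semiorthogonal decomposition.
\end{definition}

Since line bundles generate $\D^b(\PP(V^*))$, in this situation $\Im\Phi=\CS^\perp=\CK$.
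By the projection formula $\Phi(B(n))\cong\Phi(B)(0,n)$, where $\CO_Y(1)$ is pulled back
from $\PP(V^*)$. Put
$$
\jx=N-1-\max\{k\ |\ \CA_k=\CA_0\}.
$$
Here is the detailed form of theorem~\ref{int_th}.

\begin{theorem}\label{themain}
Let $Y$ be Homologically Projectively Dual to $X$.

\noindent$(i)$
The variety $Y$ is smooth. There is a semiorthogonal sequence
$\fb_0,\dots,\fb_{N-2}$ in $\D^b(Y)$ with $\fb_s\cong\fa_s$, such that the categories
$\CB_k=\lan\fb_0,\dots,\fb_{N-k-2}\ran$ are admissible, vanish for $k\ge\jx$,
and give a semiorthogonal decomposition
$$
\D^b(Y)=\lan\CB_{\jx-1}(1-\jx),\dots,\CB_1(-1),\CB_0\ran.
$$

\noindent$(ii)$
Let $L\subset V^*$ be a subspace of dimension $r$ such that $X_L\subset X$ has pure
codimension $r$ and $Y_L\subset Y$ has pure codimension $N-r$. Then there are
semiorthogonal decompositions
\begin{align*}
\D^b(X_L)&=\lan\CC_L,\CA_r(1),\dots,\CA_{\ix-1}(\ix-r)\ran,\\
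\D^b(Y_L)&=\lan\CB_{\jx-1}(N-r-\jx),\dots,\CB_{N-r}(-1),\CC_L\ran,
\end{align*}
in which the twists of $\CA_k$ and $\CB_k$ are embedded by the restriction functors, and
the two components denoted by $\CC_L$ are equivalent.
\end{theorem}
\begin{proof}
$(i)$ The variety $\CH$ is the projectivization of the vector bundle
$\Ker(V^*\otimes\CO_X\to\CO_X(1))$, so it is smooth. As $\Phi$ is fully faithful, for
each closed point $y\in Y$ we have $\Ext^n(\CO_y,\CO_y)=0$ for $n\gg0$. By Serre's
criterion the local ring at $y$ is regular. Thus $Y$ is smooth.

Apply corollary~\ref{sodk} to $L=V^*$. Here $X_L$ is empty, so $\CC_L=0$. The functor
$\beta=\Phi^{-1}\lambda\pi^*:\CP_{N-1}\to\D^b(Y)$ is fully faithful. Put
$\fb_s=\beta(\alpha^*(\fa_s(s+1)))$. By lemma~\ref{lef} these categories are
semiorthogonal, $\fb_s\cong\fa_s$, and
$$
\CB_k=\beta(\CP_{N-1-k})\qquad\text{for $0\le k\le N-1$}.
$$
Since $\fa_s=0$ for $s<N-1-\jx$, we have $\CB_k=0$ for $k\ge\jx$. Now~\eqref{dbk}
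twisted by $\CO(0,1-N)$ is the required decomposition. Its components are admissible
because $Y$ is smooth and projective.

$(ii)$ If $r=0$ then $X_L=X$ and $Y_L$ is empty, and we take $\CC_L=0$. Let $r\ge1$.
The first decomposition is that of lemma~\ref{xl} twisted by $\CO_X(1-r)$.

Let $u:Y_L\to Y$ and $v:\CH_L\to\CH$ be the embeddings. Both have pure codimension
$N-r$, the second because $\CH_L$ and $\CH$ are divisors in $X\times\PP(L)$ and
$X\times\PP(V^*)$. Since $\pi_L=\pi\circ v$, formula~\eqref{defk} shows that
$G\in\CK_L$ if and only if $v_*G\in\CK$. So lemma~\ref{bc} gives an equivalence
$$
\Phi_L:\D^b(Y_L)\to\CK_L
\qquad\text{with}\qquad
\Phi_Lu^*\cong v^*\Phi.
$$
In particular $v^*\CK\subset\CK_L$. Clearly also $v^*\CS\subset\CS_L$, and therefore
$v^*\lambda\cong\lambda_Lv^*$. Hence for $1\le k\le r-1$ we have, functorially in
$P\in\CP_k$,
$$
\Phi_Lu^*(\beta(P)(k-r))\cong(v^*\lambda\pi^*P)(0,k-r)\cong(\lambda_L\pi_L^*P)(0,k-r).
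$$
By corollary~\ref{sodk} it follows that $u^*$ is fully faithful on $\CB_{N-1-k}(k-r)$,
and that $\Phi_L$ takes the image onto the $k$-th component of~\eqref{dbk} twisted by
$\CO(0,-r)$. Applying $\Phi_L^{-1}$ to this twist of~\eqref{dbk} we obtain
$$
\D^b(Y_L)=\lan u^*\CB_{N-2}(1-r),\dots,u^*\CB_{N-r}(-1),\CC_L\ran.
$$
It remains to omit the zero terms, those with index at least $\jx$.
\end{proof}

\begin{remark}
The category $\CK$ and the functor $\lambda$ are denoted in~\cite{K2} by $\CC$ and
$\gamma^*$, so the $\CB_k$ are exactly the subcategories defined in \cite[\S5]{K2}.
That paper assumes in addition that $N>\ix$ and that $V^*\to\Gamma(X,\CO_X(1))$ is
injective. Neither assumption was used above. If $N>\ix$ then $\CF_{N-2}=\D^b(X)$,
so $\CP_{N-1}=\CA_0$ and $\CB_0\cong\CA_0$.
\end{remark}

\section{Examples}

\subsection{The decomposition with one term}

Let $\CA_0=\D^b(X)$. Then $\CN_k=0$ and $\CF_k=\D^b(X)$ for all $k\ge0$. So the staircase
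is empty, $\CK_L=\CT_L=\D^b(\CH_L)$ and $\CC_L=\D^b(X_L)$. Proposition~\ref{stair} reads
$$
\D^b(\CH_L)=\lan\D^b(X)(0,1),\dots,\D^b(X)(0,r-1),\D^b(X_L)\ran.
$$
This is the decomposition of \cite[Proposition 2.10]{O2} and \cite[\S9.1]{K2}, with the
base locus placed last. Thus the starting point of~\cite{T} is a special case of
proposition~\ref{stair}.

\subsection{A pencil of conics}

Let $X=\PP^2$ with hyperplane class $h$ and $\CO_X(1)=\CO(2h)$. Take
$\CA_0=\lan\CO(-h),\CO\ran$ and $\CA_1=\lan\CO(-h)\ran$. The Euler sequence gives
$$
\CF_0(1)=\lan\CO(h),\CO(2h)\ran=\lan\Omega^1_X(2h),\CO(h)\ran,
$$
so $\CP_1=\lan\Omega^1_X(2h)\ran$ and $\CN_1=\lan\CO(h)\ran$. For a general pencil $L$ the
scheme $X_L$ consists of four points, $\CC_L=\D^b(X_L)$, and $\CH_L$ is the quintic
del Pezzo surface. The categories
$$
\CK_L=\lan\CP_1,\CC_L\ran\ \subset\ \CT_L=\lan\CP_1,\CN_1,\CC_L\ran\ \subset\ \D^b(\CH_L)
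$$
have full exceptional collections of lengths $5$, $6$ and $7$. In particular both
inclusions can be strict.

\end{document}
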